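\documentclass{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\mc}{\mathsf{mc}}
\newcommand{\en}{\mathsf{en}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{\textsc{MaxCut} on $P_5$-free Interval Permutation Graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that \textsc{MaxCut} is NP-complete on graphs that are both interval graphs and permutation graphs, answering a question of de Figueiredo, de Melo, Oliveira, and Silva. This holds even for graphs with no induced path on five vertices. We also prove that \textsc{MaxCut} is NP-complete on $3$-colorable permutation graphs. Unless $\mathrm{P}=\mathrm{NP}$, neither the length of the path nor the number of colors can be lowered.
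\end{abstract}

\section{Introduction}

The \textsc{MaxCut} problem asks for a partition of the vertices of a graph into two parts with as many edges as possible between the parts. It is NP-complete on general unweighted graphs~\cite{GJS76}. Its complexity on interval graphs and on permutation graphs was left open in Johnson's column of 1985~\cite{J85}, and it took over three decades to settle both cases. Adhikary, Bose, Mukherjee, and Roy~\cite{ABMR} proved NP-completeness on interval graphs. De Figueiredo, de Melo, Oliveira, and Silva~\cite{FMOSperm} then proved it on permutation graphs.

Later work has concentrated on interval graphs. The problem remains NP-complete when only four interval lengths are allowed~\cite{FMOSfour}, or only two~\cite{BR}, and it admits polynomial-time approximation schemes on all interval graphs~\cite{AA,DL}. We know of no hardness result for a proper hereditary subclass of permutation graphs. In particular, the paper~\cite{FMOSperm} ends by asking for the complexity of \textsc{MaxCut} on the intersection of the two classes, that is, on $C_4$-free permutation graphs. On the positive side, Bodlaender and Jansen~\cite{BJ} gave a polynomial-time algorithm for $P_4$-free graphs, all of which are permutation graphs.

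We answer the question of~\cite{FMOSperm}, and we show that hardness begins as soon as an induced $P_4$ is allowed.

\begin{theorem}\label{theo:interval}
\textsc{MaxCut} is NP-complete on $P_5$-free interval permutation graphs.
\end{theorem}

Theorem~\ref{theo:interval} contains the main theorems of both~\cite{ABMR} and~\cite{FMOSperm}. Its proof needs large cliques. This is unavoidable unless $\mathrm{P}=\mathrm{NP}$, because interval graphs of bounded clique number have bounded treewidth, and \textsc{MaxCut} is polynomial on graphs of bounded treewidth~\cite{BJ}. For permutation graphs in general, triangles are enough.

\begin{theorem}\label{theo:three}
\textsc{MaxCut} is NP-complete on $3$-colorable permutation graphs.
\end{theorem}

Together, the two theorems determine what happens when a complete graph, a path, or a cycle is forbidden.

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a complete graph, a path, or a cycle. On $H$-free permutation graphs, \textsc{MaxCut} is polynomial-time solvable if $H$ is $K_3$ or a path on at most four vertices, and it is NP-complete otherwise.
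\end{corollary}

Our proofs use several earlier ideas. Large gadgets joined by comparatively few link vertices come from~\cite{ABMR}. Our main gadget extends the grained gadget of~\cite{ABMR,FMOSfour}, whose permutation model was given in~\cite{FMOSperm}. Representing a vertex by a sequence of linked gadgets, one in each layer, follows~\cite{FMOSfour}. Finally, the two nested families of links in the proof of Theorem~\ref{theo:interval} are arranged like the clique of a split permutation graph~\cite{KLM}.

Section~\ref{sec:preliminaries} fixes the notation, and Section~\ref{sec:gadget} introduces the main gadget. In Section~\ref{sec:previous}, we recall the earlier reductions and explain how ours differs. Theorems~\ref{theo:interval} and~\ref{theo:three} are proved in Sections~\ref{sec:reduction} and~\ref{sec:three}, respectively. In Section~\ref{sec:conclusion}, we derive Corollary~\ref{cor:dichotomy} and describe the cases that our results do not cover.

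\subsection{Preliminaries}\label{sec:preliminaries}

Graphs are finite, simple, and unweighted. We write $P_k$, $C_k$, and $K_k$ for the path, the cycle, and the complete graph on $k$ vertices, and $[n]$ for $\{1,\ldots,n\}$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. A \emph{split graph} is a graph whose vertices can be partitioned into a clique and a stable set. Every split graph is $2K_2$-free: it has no two disjoint edges that are anti-complete to each other.

An \emph{interval graph} is the intersection graph of a family of closed intervals of the real line. A \emph{permutation model} of a graph is a pair of orderings of its vertices such that two vertices are adjacent exactly when the orderings disagree on them. A \emph{permutation graph} is a graph that has such a model. We write orderings as words. Inside a word, the name of a set stands for a fixed ordering of that set, and $\rev{\pi}$ is the reverse of $\pi$.

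Let $\mc(G)$ be the maximum number of edges in a cut of $G$. Given $G$ and an integer $\kappa$, \textsc{MaxCut} asks whether $\mc(G)\ge\kappa$. The problem belongs to NP, so only hardness has to be proved. We encode a cut by a \emph{coloring} $\sigma\colon V(G)\to\{-1,1\}$, and we put $\sigma(X)=\sum_{v\in X}\sigma(v)$ for $X\subseteq V(G)$. The \emph{energy} of $\sigma$ is
\[
\en_G(\sigma)=\sum_{uv\in E(G)}\sigma(u)\sigma(v).
\]
Its minimum is $|E(G)|-2\,\mc(G)$, and a coloring that attains the minimum is \emph{optimal}. The edges inside a clique $K$ contribute $(\sigma(K)^2-|K|)/2$ to the energy. If $X$ is complete to $Y$, then the edges between them contribute $\sigma(X)\sigma(Y)$. We often use the following fact.
\begin{itemize}
\item[($\ast$)] If $\sigma$ is optimal and $\sigma(N_G(v))\ne0$, then $\sigma(v)$ and $\sigma(N_G(v))$ have opposite signs.
\end{itemize}

Both reductions start from an arbitrary instance $(F,\kappa)$ of \textsc{MaxCut}, where $V(F)=[n]$ and $F$ has $m\ge1$ edges. We list the edges as $a_1b_1,\ldots,a_mb_m$ so that
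\begin{equation}\label{eq:order}
a_k<b_k\ \text{ for all }k\in[m],\qquad a_1\le a_2\le\cdots\le a_m.
\end{equation}
Let $N=(2m+2)n$. We identify an index $i\in[N]$ with the pair $(r,a)$ such that $i=rn+a$, where $0\le r\le 2m+1$ and $a\in[n]$. We call $r$ the \emph{layer} of $i$. Each index will carry one gadget, and the gadgets with indices $(0,a),(1,a),\ldots,(2m+1,a)$ will represent the vertex $a$ of $F$.

\section{Capped gadget}\label{sec:gadget}

Let $R$ and $c$ be positive integers with $c<2R$, and let $Q=40R$. An \emph{$(R,c)$-capped gadget} is the split graph $\HH$ with clique $K'\cup K''\cup K^*$ and stable set $S'\cup S''\cup S^*$, where
\[
\begin{array}{lll}
|K'|=Q, & |K''|=Q, & |K^*|=2R-c,\\[2pt]
|S'|=12Q,\qquad & |S''|=12Q+R,\qquad & |S^*|=R.
\end{array}
\]
The set $K'$ is complete to $S'$, the set $K''$ is complete to $S''$, and $K^*$ is complete to $S'\cup S''\cup S^*$. There are no other edges between the clique and the stable set. Thus $K'\cup K''\cup S'\cup S''$ is a grained gadget in the sense of~\cite{FMOSfour}, except that its two stable sets have slightly different sizes. The \emph{cap} $K^*\cup S^*$ is new. We call $c$ the \emph{charge} of $\HH$.

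An interval model of $\HH$ is obtained by giving the interval $[1,3]$ to the vertices of $K''$, the interval $[3,6]$ to those of $K'$, and the interval $[1,9]$ to those of $K^*$. The vertices of $S''$, $S'$, and $S^*$ receive distinct points strictly inside $[1,2]$, $[5,6]$, and $[8,9]$, respectively; see Figure~\ref{fig:gadget}. A permutation model of $\HH$ is given by the two words
\begin{equation}\label{eq:words}
K^*\,S''\,K'\,K''\,S'\,S^*
\qquad\text{and}\qquad
\rev{K''}\,S''\,S'\,\rev{K'}\,S^*\,\rev{K^*}.
\end{equation}

\begin{figure}[ht]\centering
\begin{tikzpicture}[x=0.95cm,y=0.55cm]
\draw[very thick] (1,4)--(9,4) node[right]{$K^*$};
\draw[very thick] (3,3.2)--(1,3.2) node[left]{$K''$};
\draw[very thick] (3,2.8)--(6,2.8) node[right]{$K'$};
\foreach \x in {1.25,1.5,1.75,5.25,5.5,5.75,8.25,8.5,8.75}
  \fill (\x,2.1) circle (1.4pt);
\node at (1.5,1.4) {$S''$};
\node at (5.5,1.4) {$S'$};
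\node at (8.5,1.4) {$S^*$};
\draw[dashed,thick] (0,0.4)--(4,0.4) node[right]{inner link};
\draw[dashed,thick] (0,-0.4)--(7,-0.4) node[right]{outer link};
\end{tikzpicture}
\caption{The interval model of a capped gadget, with the two kinds of links that end in it.}\label{fig:gadget}
\end{figure}

For $\gamma\in\{-1,1\}$, a coloring $\sigma$ puts $\HH$ in \emph{state $\gamma$} if it gives color $\gamma$ to $K'\cup S''\cup S^*$ and color $-\gamma$ to $K''\cup S'\cup K^*$. In that case,
\begin{equation}\label{eq:sums}
\begin{aligned}
\sigma(V(\HH))&=c\gamma,\\
\sigma(V(\HH)\setminus S^*)&=-(R-c)\gamma,\\
\sigma(V(\HH)\setminus(S'\cup S^*))&=(12Q-R+c)\gamma.
\end{aligned}
\end{equation}
These three sums explain the design. When $c$ is much smaller than $R$, the whole gadget is nearly balanced. Yet it has two nested subsets, each missing only a stable set, that are heavily unbalanced in opposite directions.

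The next lemma shows that the rest of the graph can only influence which of the two states is used.

\begin{lemma}\label{lem:gadget}
Let $\HH$ be an $(R,c)$-capped gadget that is an induced subgraph of a graph $G$. Suppose that each vertex of $\HH$ has at most $t$ neighbors outside $\HH$, where $t\le c\le2t$ and $R\ge5t$. Then every optimal coloring of $G$ puts $\HH$ in state $1$ or in state $-1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be optimal. A recoloring changes the contribution of each edge by at most $2$. Each vertex of $S'$ has at most $|K^*|+t\le3R$ neighbors outside $K'$. Each vertex of $K'$ has at most $2Q+3R\le3Q$ neighbors outside $S'$.

Suppose that $|\sigma(K')|\le3R$, and recolor $K'$ with $1$ and $S'$ with $-1$. The contribution of the edges between $K'$ and $S'$ goes from at least $-3R|S'|$ to $-Q|S'|$. At most $3R|S'|+3Q^2$ other edges meet $K'\cup S'$. Since $|S'|\ge12Q$, the energy changes by at most
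\[
-Q|S'|+9R|S'|+6Q^2\le(9R-Q/2)\,|S'|<0,
\]
a contradiction. Hence $|\sigma(K')|>3R$, and by~($\ast$) all vertices of $S'$ have the same color. As $|S'|>3Q$, a second application of~($\ast$) shows that all vertices of $K'$ have the other color. The same argument applies to $K''$ and $S''$.

Suppose that $K'$ and $K''$ have the same color, and reverse the colors on $K'\cup S'$. The contribution of the edges between $K'$ and $K''$ drops by $2Q^2$. The only other affected edges join $K'\cup S'$ to $K^*$ or to vertices outside $\HH$, and there are at most $13Q\cdot3R$ of them. Since $78QR<2Q^2$, the energy drops, a contradiction. By symmetry between the colors, we may therefore assume that $K'\cup S''$ has color $1$ and $K''\cup S'$ has color $-1$. Then $\sigma(K'\cup K''\cup S'\cup S'')=R$.

It remains to treat the cap. Let $x=\sigma(K^*)$ and $y=\sigma(S^*)$. Up to the additive constant $-|K^*|/2$, the edges of $\HH$ that meet the cap contribute
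\[
f(x,y)=x^2/2+x(R+y).
\]
Suppose that $x\ge-t$. Since $0\le R+y\le2R$, we have $f(x,y)\ge-2Rt$. Recolor $K^*$ with $-1$ and $S^*$ with $1$. The value of $f$ becomes $-2R^2+c^2/2\le-2R^2+2t^2$, and at most $3Rt$ edges join the cap to vertices outside $\HH$. The energy thus changes by at most $-2R^2+2t^2+8Rt$, which is negative because $R\ge5t$. Hence $x<-t$, and~($\ast$) shows that $S^*$ has color $1$. Now every $v\in K^*$ satisfies
\[
\sigma(N_G(v))\ge 2R-(|K^*|-1)-t=c+1-t>0,
\]
so $K^*$ has color $-1$. Therefore $\HH$ is in state $1$.
\end{proof}

\section{Previous reductions}\label{sec:previous}

The reductions of~\cite{ABMR} and~\cite{FMOSperm} use one grained gadget for each vertex and each edge of a cubic graph. Link vertices join the gadget of an edge to the gadgets of its two endpoints, so the links follow the incidence relation of the input. In~\cite{ABMR}, the links form a clique, and the resulting interval graph is not a permutation graph~\cite[Section~3]{FMOSperm}. In~\cite{FMOSperm}, some links are non-adjacent, and this creates an induced $C_4$~\cite[Section~5]{FMOSperm}. Both graphs contain large cliques. Both also contain an induced $P_5$, which runs through $S'$, $K'$, and $K''$ of a vertex gadget, then a link, and then an edge gadget.

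In our reductions, the positions of the links depend only on $n$ and $m$. A link joins the gadgets with indices $i$ and $i+n$, and its main task is to copy a state from one layer to the next. The edges of $F$ are encoded by small changes in the sizes of some sets. To encode $a_kb_k$, we change the balance of two consecutive gadgets that represent $b_k$, in such a way that the two changes cancel. We then add one link vertex that belongs to $a_k$ and is adjacent to only one of these two gadgets.

To avoid an induced $P_5$, each link must be complete or anti-complete to all gadgets but one. A link therefore acts on the next layer only through the charge of a whole gadget. It also passes over many other charged gadgets on its way. We cancel this side effect by using links in pairs of opposite colors, which is what~\eqref{eq:sums} makes possible.

\section{Our reduction}\label{sec:reduction}

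Let $(F,\kappa)$ be as in Section~\ref{sec:preliminaries}, and set
\[
w=3mN,\qquad t=2wN,\qquad R=3tN.
\]
Call an index \emph{marked} if it equals $(2k-1,b_k)$ or $(2k,b_k)$ for some $k\in[m]$. Let $c_i=2t$ if $i$ is marked, and $c_i=t$ otherwise. Also, let $i_k=(2k,a_k)$ for $k\in[m]$.

The indices in even layers form the \emph{left side}, and those in odd layers form the \emph{right side}. Note that $i$ and $i+n$ are on opposite sides. For $i\in[N-n]$, let $D_i$ consist of the indices $j<i$ on the side of $i$ and the indices $j<i+n$ on the other side. Equivalently, if $i=(r,a)$, then
\begin{equation}\label{eq:D}
D_i=\{(r',b): r'<r,\ b\in[n]\}\cup\{(r,b),(r+1,b): b<a\}.
\end{equation}
The graph $G$ is constructed as follows.
\begin{enumerate}
\item For each $i\in[N]$, take an $(R,c_i)$-capped gadget $\HH_i$, with parts $K'_i$, $K''_i$, $K^*_i$, $S'_i$, $S''_i$, $S^*_i$. Distinct gadgets are anti-complete to each other.
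\item For each $i\in[N-n]$, take a set $I_i$ of \emph{inner links} and a set $O_i$ of \emph{outer links}; we say that these links have index $i$. Let $|O_i|=w$. Let $|I_i|=w+1$ if $i\in\{i_1,\ldots,i_m\}$, and $|I_i|=w$ otherwise. The set $\LL$ of all links is a clique.
\item Make $I_i$ complete to $V(\HH_i)\setminus(S'_i\cup S^*_i)$, and to $\HH_j$ for all $j\in D_i$.
\item Make $O_i$ complete to $V(\HH_i)\setminus S^*_i$, and to $\HH_j$ for all $j\in D_i\cup\{i+n\}$.
\end{enumerate}
There are no other edges. The graph can be built in polynomial time, and $|\LL|=2w(N-n)+m\le t$.

\begin{lemma}\label{lem:class}
The graph $G$ is a $P_5$-free interval permutation graph.
\end{lemma}

\begin{proof}
\emph{Interval model.} Let $\varepsilon_i=-1$ if $i$ is on the left side, and $\varepsilon_i=1$ otherwise. Represent $\HH_i$ by the image of the model in Figure~\ref{fig:gadget} under the map $x\mapsto\varepsilon_i(10i+x)$. Give each link in $I_i$ the interval with endpoints $\varepsilon_i(10i+4)$ and $-\varepsilon_i\cdot10(i+n)$. Give each link in $O_i$ the interval with endpoints $\varepsilon_i(10i+7)$ and $-\varepsilon_i(10(i+n)+9)$. All link intervals contain $0$, and they meet exactly the gadget vertices listed in items~3 and~4.

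\medskip
\emph{Permutation model.} Insert the links into the words~\eqref{eq:words} as follows:
\[
\pi_i=K^*_i\,S''_i\,K'_i\,K''_i\,I_i\,S'_i\,O_i\,S^*_i,\qquad
\rho_i=I_{i-n}\,\rev{K''_i}\,S''_i\,S'_i\,\rev{K'_i}\,S^*_i\,\rev{K^*_i}\,O_{i-n}.
\]
Sets that have not been defined are omitted. Let $\pi_{\mathrm L}$ and $\pi_{\mathrm R}$ be the concatenations of the words $\pi_i$, in increasing order of $i$, over the left side and over the right side, respectively. Define $\rho_{\mathrm L}$ and $\rho_{\mathrm R}$ in the same way. We claim that
\[
\Pi=\rev{\pi_{\mathrm L}}\,\pi_{\mathrm R},\qquad \Pi'=\rev{\rho_{\mathrm L}}\,\rho_{\mathrm R}
\]
form a permutation model of $G$.

Distinct gadgets occur in the same order in $\Pi$ and $\Pi'$. On each gadget, $\Pi$ and $\Pi'$ restrict to the two words~\eqref{eq:words} or to their two reverses. So the edges between gadget vertices are correct.

A link $\ell$ with index on the left side occurs in $\pi_{\mathrm L}$ and in $\rho_{\mathrm R}$. The orderings $\Pi$ and $\Pi'$ disagree on $\ell$ and a gadget vertex $v$ exactly when $v$ precedes $\ell$ in $\pi_{\mathrm L}$ or in $\rho_{\mathrm R}$. These are the neighbors prescribed in items~3 and~4. The same holds for a link with index on the right side, using $\pi_{\mathrm R}$ and $\rho_{\mathrm L}$.

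Finally, the links with indices on the left side occur in the same order in $\pi_{\mathrm L}$ and $\rho_{\mathrm R}$, and hence in opposite orders in $\Pi$ and $\Pi'$. The same is true for the right side. Every link of the left side precedes every link of the right side in $\Pi$, and follows it in $\Pi'$. Thus $\LL$ is a clique, and the claim is proved.

\medskip
\emph{No induced $P_5$.} By construction, if a link $\ell$ of index $i$ has a neighbor in $\HH_j$, then the following hold.
\begin{enumerate}
\item[(a)] The non-neighbors of $\ell$ in $\HH_j$ form a stable set, which is empty unless $j=i$.
\item[(b)] We have $j\le i+n$, and $\ell$ is complete to every $\HH_{j'}$ such that $j'<j$ and $j'$ is on the side of $j$.
\end{enumerate}
Suppose that $p_1p_2p_3p_4p_5$ is an induced path. A subpath without links lies in one gadget. Gadgets are split graphs, so the path contains a link. By~(a), there is no induced path on four vertices that consists of a link followed by three gadget vertices. As $\LL$ is a clique, it follows that $p_3$ is a link; let $i$ be its index. Then $p_1$ and $p_5$ are gadget vertices, and by symmetry we may assume that $p_4$ is a gadget vertex too. By~(a), the edge $p_4p_5$ lies in $\HH_i$.

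If $p_2$ is a gadget vertex, then $p_1p_2$ also lies in $\HH_i$. This gives an induced $2K_2$ in a split graph, which is impossible. So $p_2$ is a link, say of index $i'$. It is adjacent to neither end of the edge $p_4p_5$, and so by~(a) it has no neighbor in $\HH_i$. Since $D_{i'}$ contains all indices smaller than $i'$, this forces $i'<i$.

Let $\HH_j$ be the gadget containing $p_1$, and apply~(b) to $p_2$. If $j$ is on the side of $i$, then $j<i$, because $p_2$ has no neighbor in $\HH_i$. If $j$ is on the other side, then $j\le i'+n<i+n$. In both cases $j\in D_i$, so $p_1$ is adjacent to $p_3$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theo:interval}]
By Lemma~\ref{lem:class}, it suffices to relate $\mc(G)$ to $\mc(F)$. For $\gamma\in\{-1,1\}^N$, let $\sigma_\gamma$ be the coloring of $G$ that puts each $\HH_i$ in state $\gamma_i$, gives color $-\gamma_i$ to $I_i$, and gives color $\gamma_i$ to $O_i$. Call $\gamma$ \emph{consistent} if $\gamma_{i+n}=-\gamma_i$ for all $i\in[N-n]$. We first prove two properties.
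\begin{enumerate}
\item Every optimal coloring of $G$ is of the form $\sigma_\gamma$.
\item If $\sigma_\gamma$ is optimal, then $\gamma$ is consistent.
\end{enumerate}

\emph{Proof of Property 1.} Let $\sigma$ be optimal. A gadget vertex has at most $|\LL|\le t$ neighbors outside its gadget. So Lemma~\ref{lem:gadget} applies, and each $\HH_i$ is in some state $\gamma_i$. Let $\ell$ be a link of index $i$. It is complete or anti-complete to each of the other gadgets. By~\eqref{eq:sums}, these gadgets and the other links contribute at most $2t(N-1)+t$ in absolute value to $\sigma(N_G(\ell))$. The contribution of $\HH_i$ has absolute value at least
\[
R-2t>2t(N-1)+t.
\]
Its sign is $\gamma_i$ if $\ell\in I_i$, and $-\gamma_i$ if $\ell\in O_i$. By~($\ast$), we get $\sigma=\sigma_\gamma$.

\medskip
\emph{Proof of Property 2.} We compute the energy of $\sigma_\gamma$ for an arbitrary $\gamma$. The contribution of the edges inside $\HH_i$, and of those between $\HH_i$ and $I_i\cup O_i$, does not depend on $\gamma$. The sum $\sigma_\gamma(I_i\cup O_i)$ equals $-\gamma_i$ if $i\in\{i_1,\ldots,i_m\}$, and $0$ otherwise. In particular, $|\sigma_\gamma(\LL)|\le m$. Hence, for some $C_0$ independent of $\gamma$,
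\begin{equation}\label{eq:energy}
\en_G(\sigma_\gamma)=C_0+w\sum_{i=1}^{N-n}c_{i+n}\gamma_i\gamma_{i+n}
-\sum_{k=1}^m\gamma_{i_k}\sum_{j\in D_{i_k}}c_j\gamma_j+\frac{\sigma_\gamma(\LL)^2}{2}.
\end{equation}
The second term comes from the edges between $O_i$ and $\HH_{i+n}$. It takes its minimum value at every consistent $\gamma$, and it is larger by at least $2wt=6tmN$ at every other $\gamma$. The third term has absolute value at most $2tmN$, and the fourth lies between $0$ and $m^2/2$. Since $4tmN+m^2/2<6tmN$, every consistent vector gives a smaller energy than every inconsistent one. This proves Property~2.

\medskip
The consistent vectors are exactly those given by $\gamma_{(r,a)}=(-1)^rs_a$, where $s\in\{-1,1\}^n$ is a coloring of $F$. Fix such a vector and an integer $k\in[m]$. We claim that
\begin{equation}\label{eq:read}
\sum_{j\in D_{i_k}}c_j\gamma_j=-t\,s_{b_k}.
\end{equation}
The layer of $i_k$ is even. So, by~\eqref{eq:D}, the set $D_{i_k}$ can be partitioned into pairs of the form $\{(2h,b),(2h+1,b)\}$. Hence $\sum_{j\in D_{i_k}}\gamma_j=0$, and the left-hand side of~\eqref{eq:read} equals $t$ times the sum of $\gamma_j$ over the marked indices in $D_{i_k}$.

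Consider the two marked indices $(2h-1,b_h)$ and $(2h,b_h)$, where $h\in[m]$. If $h<k$, then both belong to $D_{i_k}$, and their contributions cancel. If $h>k$, then neither belongs to $D_{i_k}$, since both have layer at least $2k+1$ and $b_h>a_h\ge a_k$ by~\eqref{eq:order}. If $h=k$, then only the first belongs to $D_{i_k}$, since $b_k>a_k$. This index contributes $-s_{b_k}$, which proves~\eqref{eq:read}.

As $\gamma_{i_k}=s_{a_k}$, equation~\eqref{eq:energy} becomes
\[
\en_G(\sigma_\gamma)=C_1+t\,\en_F(s)+\sigma_\gamma(\LL)^2/2,
\]
where $C_1$ does not depend on $s$. We can compute $C_1$ in polynomial time by evaluating this identity for one choice of $s$. Moreover, $0\le\sigma_\gamma(\LL)^2/2\le m^2/2\le t$.

If $\mc(F)\ge\kappa$, then some $s$ has $\en_F(s)\le m-2\kappa$, so the minimum energy of $G$ is at most $C_1+t(m-2\kappa+1)$. If $\mc(F)\le\kappa-1$, then every $s$ has $\en_F(s)\ge m-2\kappa+2$. By Properties~1 and~2, the minimum energy of $G$ is then at least $C_1+t(m-2\kappa+2)$. Therefore
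\[
\mc(F)\ge\kappa\quad\text{if and only if}\quad
\mc(G)\ge\left\lceil\frac{|E(G)|-C_1-t(m-2\kappa+1)}{2}\right\rceil,
\]
and the theorem follows.
\end{proof}

\section{Our reduction for $3$-colorable graphs}\label{sec:three}

When induced cycles and long induced paths are allowed, complete bipartite graphs can serve as gadgets, and the links can form a stable set. Let $(F,\kappa)$ be as in Section~\ref{sec:preliminaries}, and set $q=3nN$. For $k\in[m]$, put
\[
d_{(2k-1,b_k)}=1,\qquad d_{(2k,b_k)}=-1,
\]
and put $d_j=0$ for all other $j\in[N]$. The graph $G'$ is constructed as follows.
\begin{enumerate}
\item For each $j\in[N]$, take a complete bipartite graph with parts $X_j$ and $Y_j$, where $|X_j|=q$ and $|Y_j|=q+d_j$.
\item For each $i\in[N-n]$, take a stable set $L_i$ of links. Let $|L_i|=2$ if $i=(2k-1,a_k)$ for some $k\in[m]$, and $|L_i|=1$ otherwise.
\item Make $L_i$ complete to $X_i\cup X_{i+n}$, and to $X_j\cup Y_j$ for all $j$ with $i<j<i+n$.
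\end{enumerate}
There are no other edges. Let $\lambda=N-n+m\le2N$ be the number of links.

\begin{proof}[\bf Proof of Theorem~\ref{theo:three}]
The sets $\bigcup_jX_j$, $\bigcup_jY_j$, and $\bigcup_iL_i$ are stable, so $G'$ is $3$-colorable. Omitting the sets $L_i$ that have not been defined, let
\[
\Pi=(Y_1L_1X_1)\cdots(Y_NL_NX_N),\qquad
\Pi'=(X_1L_{1-n}Y_1)\cdots(X_NL_{N-n}Y_N).
\]
These orderings agree on every two links. They disagree on two gadget vertices exactly when, for some $j$, one is in $X_j$ and the other is in $Y_j$. No gadget vertex precedes $L_i$ in $\Pi$ and follows it in $\Pi'$. The gadget vertices that follow $L_i$ in $\Pi$ and precede it in $\Pi'$ are those listed in item~3. Thus $G'$ is a permutation graph.

Each of the sets $X_j$ and $Y_j$ is stable, and all its vertices have the same neighborhood. Giving all vertices of such a set the better of the two colors does not increase the energy. So there is an optimal coloring in which each of these sets is monochromatic. In this coloring, $X_j$ and $Y_j$ have different colors, for otherwise reversing the color of $Y_j$ would change the energy by at most $2(\lambda-q)|Y_j|<0$.

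It therefore suffices to consider colorings that give color $\gamma_j$ to $X_j$ and color $-\gamma_j$ to $Y_j$, where $\gamma\in\{-1,1\}^N$. Since $\sum_jd_j=0$, the edges inside the gadgets contribute $-Nq^2$. The colors of the neighbors of a link in $L_i$ add up to
\[
q(\gamma_i+\gamma_{i+n})-\delta_i,\qquad\text{where}\quad\delta_i=\sum_{i<j<i+n}d_j\gamma_j
\quad\text{and}\quad|\delta_i|<n.
\]
The links are pairwise non-adjacent, so each can be given its best color independently. Hence the minimum energy for a given $\gamma$ is
\[
e(\gamma)=-Nq^2-\sum_{i=1}^{N-n}|L_i|\cdot\bigl|q(\gamma_i+\gamma_{i+n})-\delta_i\bigr|.
\]
If $\gamma_{i+n}=\gamma_i$ for all $i$, then $e(\gamma)\le-Nq^2-2q\lambda+n\lambda$. Otherwise, $e(\gamma)\ge-Nq^2-2q(\lambda-1)-n\lambda$. Since $q>n\lambda$, the minimum of $e$ is attained at a vector of the form $\gamma_{(r,a)}=s_a$, where $s\in\{-1,1\}^n$. For such a vector,
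\[
e(\gamma)=-Nq^2-2q\lambda+\sum_{i=1}^{N-n}\gamma_i\delta_i+\sum_{k=1}^m s_{a_k}\,\delta_{(2k-1,a_k)}.
\]

We show that the first sum vanishes. Let $j=(r,b)$ be an index with $d_j\ne0$, so that $1\le r\le2m$. The indices $i$ with $j-n<i<j$ all lie in $[N-n]$, and their second coordinates run once through $[n]\setminus\{b\}$. So $j$ contributes $d_js_b\sum_{a\ne b}s_a$ to the first sum. The contributions of $(2k-1,b_k)$ and $(2k,b_k)$ therefore cancel for every $k$.

In the second sum, $\delta_{(2k-1,a_k)}$ involves the indices $(2k-1,b)$ with $b>a_k$ and the indices $(2k,b)$ with $b<a_k$. Among these, only $(2k-1,b_k)$ has $d_j\ne0$, so $\delta_{(2k-1,a_k)}=s_{b_k}$. We obtain $e(\gamma)=-Nq^2-2q\lambda+\en_F(s)$. Minimizing over $s$ gives
\[
\mc(G')=\mc(F)+\frac{|E(G')|+Nq^2+2q\lambda-m}{2}.
\]
Since $G'$ can be built in polynomial time, the theorem follows.
\end{proof}

\section{\textsc{MaxCut} on $H$-free permutation graphs}\label{sec:conclusion}

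\begin{proof}[\bf Proof of Corollary~\ref{cor:dichotomy}]
Permutation graphs are perfect~\cite{Golumbic}. So a $K_3$-free permutation graph is bipartite, and its maximum cut contains all its edges. If $H$ is a path on at most four vertices, then $H$-free graphs are $P_4$-free, and the algorithm of~\cite{BJ} applies.

Every other complete graph, path, or cycle is $K_k$ with $k\ge4$, or $P_k$ with $k\ge5$, or $C_k$ with $k\ge4$. The first case follows from Theorem~\ref{theo:three}. The other two follow from Theorem~\ref{theo:interval}, as interval graphs have no induced cycle of length at least four~\cite{Golumbic}.
\end{proof}

The same argument shows that \textsc{MaxCut} is NP-complete on $H$-free permutation graphs for every graph $H$ that is not itself a $K_4$-free and $P_5$-free interval permutation graph. We have not obtained a classification for all of the remaining graphs $H$. Both of our reductions produce induced claws, diamonds, and bulls, so these three graphs are natural next cases.

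One can also forbid a clique and a path at the same time. The graphs of Section~\ref{sec:reduction} have large cliques, and those of Section~\ref{sec:three} have long induced paths. We leave as an open problem to determine the pairs $(k,\ell)$ for which \textsc{MaxCut} is NP-complete on permutation graphs that are both $K_k$-free and $P_\ell$-free.

\end{document}
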